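\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rest}{\restriction}
\newcommand{\cc}{\mathfrak c}
\newcommand{\non}{\mathrm{non}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\N}{\mathcal N}
\newcommand{\QED}{\vrule width 6pt height 6pt depth 0pt \vspace{0.1in}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\begin{document}

\begin{center}
{\bf\LARGE Intersections of nonmeasurable filters\\[2mm] on a countable set}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The least number of ultrafilters on $\omega$ with a Lebesgue measurable
intersection is shown to equal the least size of a non-null subset of
$2^{\cc}$. For arbitrary nonmeasurable filters the corresponding number is
$\aleph_1$ in ZFC. We also obtain a nonmeager P-filter from
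$\mathfrak p>\aleph_1$ and a nonmeasurable one from $\add(\N)>\aleph_1$.
\end{abstract}

How many nonmeasurable filters are needed to produce a measurable
intersection? We answer this question in ZFC, both for ultrafilters and for
arbitrary filters. Section 1 recalls the earlier results and the tools.
Section 2 computes the number for ultrafilters. Section 3 treats arbitrary
filters, and shows that Talagrand's theorem on countable intersections is
essentially the only restriction on them. Section 4 is about P-filters.
We do not settle whether ZFC proves that a nonmeasurable, or a nonmeager,
P-filter exists; for that problem we only give new sufficient conditions.

All filters are proper filters on $\omega$ containing the cofinite sets.
Subsets of $\omega$ are regarded as points of $2^\omega$, and ``measurable''
and ``null'' refer to the usual measure $\mu$ on this space unless another
space is named. We write $\cc$ for $2^{\aleph_0}$, and $X\subseteq^* Y$ when
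$X\setminus Y$ is finite. The symbols $\exists^\infty$ and $\forall^\infty$
mean ``for infinitely many'' and ``for all but finitely many''. For cardinal
invariants of the continuum and their values in the standard models see [Bl].

\section{Introduction}

The subject rests on two classical theorems.

\begin{theorem}[Sierpi\'nski {[S]}]\label{sier}
Every measurable filter is null, and no ultrafilter is measurable.~$\QED$
\end{theorem}

\begin{theorem}[Talagrand {[T]}]\label{tal}
\begin{enumerate}
\item The intersection of countably many nonmeasurable filters is
nonmeasurable.
\item A filter is meager iff there is a partition of $\omega$ into finite
intervals such that each member of the filter meets all but finitely many of
them.~$\QED$
\end{enumerate}
\end{theorem}

The results on uncountable families have been consistency results. Assuming
Martin's Axiom, Fremlin found $\cc$ nonmeasurable filters such that any
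uncountably many of them have a null intersection (see [Ba, Theorem 3.3]). In
the other direction, [Ba, Theorem 3.4] uses Martin's Axiom and a stronger
nonmeasurability hypothesis to keep the intersection of fewer than $\cc$
filters nonmeasurable. For ultrafilters, Plewik [P] proved in ZFC that an
intersection of fewer than $\cc$ of them is nonmeager. Fremlin asked whether
the same holds for measure, and Bartoszy\'nski and Shelah [BS] constructed a
model in which it fails.

Our main tool is Bartoszy\'nski's description of null filters.

\medskip
{\sc Definition} A set $H\subseteq 2^\omega$ is {\em small} if
$$H=\{X:\exists^\infty n\ X\rest I_n\in J_n\},$$
where $\{I_n:n\in\omega\}$ is a partition of $\omega$ into finite intervals,
$J_n\subseteq 2^{I_n}$, and $\sum_n |J_n|\,2^{-|I_n|}<\infty$.
Small sets are null by the Borel--Cantelli lemma.

\begin{theorem}[Bartoszy\'nski {[Ba, Theorem 2.1]}]\label{small}
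Every null filter is contained in a small set.~$\QED$
\end{theorem}

We also need the following.

\begin{theorem}[Mycielski {[M]}]\label{myc}
Suppose that $E_k\subseteq(2^\omega)^k$ has measure one for each $k\geq1$.
Then there is a perfect set $P\subseteq2^\omega$ such that, for each $k$, all
$k$-tuples of distinct elements of $P$ belong to $E_k$.~$\QED$
\end{theorem}

{\sc Definition} For an infinite cardinal $\kappa$ let $\nu$ be the completed
product measure on $2^\kappa$. Thus a set is $\nu$-null iff it can be covered
by countably many clopen sets of arbitrarily small total measure. Let
$\non(\N_\kappa)$ be the least size of a subset of $2^\kappa$ which is not
$\nu$-null.

\medskip
We have $\non(\N_\omega)=\non(\N)$. By projecting, $\non(\N_\kappa)$ is
nondecreasing in $\kappa$. Kraszewski [Kr] proved that
$\non(\N_{\omega_2})=\non(\N)$.

One null filter will serve for both of our examples.

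\medskip
{\sc Definition} Fix a partition of $\omega$ into intervals $K_n$ of size
$2^{2^n}$, and an ultrafilter $\cal V$. For $X\subseteq\omega$ put
$$d(X)=\lim_{n\to{\cal V}}\frac{|X\cap K_n|}{|K_n|},\qquad\mbox{and let}\quad
{\cal D}=\{X\subseteq\omega:d(X)=1\}.$$
Then $d$ is a finitely additive probability measure which vanishes on finite
sets.

\begin{lemma}\label{D}
$\cal D$ is a null filter.
\end{lemma}
{\sc Proof}: By Chebyshev's inequality the set of $X$ with
$|X\cap K_n|\geq\frac34|K_n|$ has measure at most $4/|K_n|$. These numbers are
summable, and each member of $\cal D$ satisfies the inequality for infinitely
many $n$.~$\QED$

\section{Intersections of ultrafilters}

In this section we prove the main result.

\begin{theorem}\label{main}
The least size of a family of ultrafilters with a measurable intersection is
$\non(\N_{\cc})$.
\end{theorem}

Passing to complements, this is also the least number of ultrafilters needed
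so that almost every subset of $\omega$ belongs to one of them.

For the lower bound we turn ultrafilters into points of $2^{\cc}$ by means of
a sufficiently random sequence in that space.

\begin{lemma}\label{pi}
For every null set $H\subseteq2^\omega$ there is a map
$\pi:\omega\to2^{\cc}$ such that $\pi^{-1}(C)\notin H$ whenever
$C\subseteq2^{\cc}$ is clopen and $\nu(C)=\frac12$.
\end{lemma}
{\sc Proof}: For $k\geq1$ and $D\subseteq2^k$ with $|D|=2^{k-1}$, define
$\varphi_D:(2^\omega)^k\to2^\omega$ by
$$\varphi_D(r_0,\dots,r_{k-1})=
\{i\in\omega:\langle r_0(i),\dots,r_{k-1}(i)\rangle\in D\}.$$
For a random tuple the events $i\in\varphi_D(r_0,\dots,r_{k-1})$ are
independent and have probability $\frac12$. So $\varphi_D$ is measure
preserving, and $\varphi_D^{-1}(H)$ is null. By \ref{myc} there is a perfect
set $P$ such that $\varphi_D(r_0,\dots,r_{k-1})\notin H$ for all such $k$ and
$D$ and all distinct $r_0,\dots,r_{k-1}\in P$.

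Since $|P|=\cc$, we may identify $2^{\cc}$ with $2^P$. Put $\pi(i)(r)=r(i)$
for $i\in\omega$ and $r\in P$. A clopen set of measure $\frac12$ has the form
$$C=\{w\in2^P:\langle w(r_0),\dots,w(r_{k-1})\rangle\in D\},$$
with the $r_j$ distinct and $|D|=2^{k-1}$. Then
$\pi^{-1}(C)=\varphi_D(r_0,\dots,r_{k-1})$, which is not in $H$.~$\QED$

For an ultrafilter $\cal U$ let $\pi({\cal U})$ be the limit of $\pi$ along
$\cal U$ in the compact space $2^{\cc}$. For clopen $C$ we have
$\pi({\cal U})\in C$ iff $\pi^{-1}(C)\in{\cal U}$.

\begin{lemma}\label{lower}
Let $H$ be small and let $\pi$ be as in \ref{pi}. If
$\{{\cal U}_\xi:\xi<\kappa\}$ are ultrafilters and
$\bigcap_{\xi<\kappa}{\cal U}_\xi\subseteq H$, then the set
$\{\pi({\cal U}_\xi):\xi<\kappa\}$ is not $\nu$-null.
\end{lemma}
{\sc Proof}: Let $I_n$ and $J_n$ witness that $H$ is small. Suppose that the
points $\pi({\cal U}_\xi)$ are covered by clopen sets $B_i$, $i\in\omega$,
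with $\sum_i\nu(B_i)\leq\frac12$. For each $k$ choose a clopen set
$C_k\supseteq B_0\cup\dots\cup B_k$ of measure exactly $\frac12$, and put
$X_k=\pi^{-1}(C_k)$. Since $X_k\notin H$, there are $n_0<n_1<\dots$ such that
$$X_k\rest I_n\notin J_n\quad\mbox{for all }n\geq n_k.$$
Define $X\subseteq\omega$ by
$$X\cap I_n=\begin{cases}
\emptyset&\mbox{if }n<n_0,\\
X_k\cap I_n&\mbox{if }n_k\leq n<n_{k+1}.
\end{cases}$$
Then $X\rest I_n\notin J_n$ for all $n\geq n_0$, so $X\notin H$.

On the other hand, fix $\xi<\kappa$ and choose $i$ with
$\pi({\cal U}_\xi)\in B_i$. The set $\pi^{-1}(B_i)$ belongs to
${\cal U}_\xi$, and it is contained in $X_k$ for every $k\geq i$. Hence
$\pi^{-1}(B_i)\subseteq^*X$, and $X\in{\cal U}_\xi$. Thus
$X\in\bigcap_{\xi<\kappa}{\cal U}_\xi\subseteq H$, a contradiction.~$\QED$

The upper bound comes from the standard way of covering a measure algebra by
ultrafilters (compare [F, \S524]).

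\begin{lemma}\label{upper}
There is a family of at most $\non(\N_{\cc})$ ultrafilters whose intersection
is $\cal D$.
\end{lemma}
{\sc Proof}: The measure $d$ induces a Radon probability measure on
$\beta\omega$. Its measure algebra is generated by the $\cc$ clopen sets, so by
Maharam's theorem it embeds, preserving measure, into the measure algebra of
$(2^{\cc},\nu)$. By the lifting theorem there is a Boolean homomorphism which
selects a measurable representative of each element of the latter algebra.
(See [F, Chapters 33 and 34] for both theorems.) Composing these maps we get a
Boolean homomorphism $X\mapsto\widehat X$ from ${\cal P}(\omega)$ into the
measurable subsets of $2^{\cc}$ such that $\nu(\widehat X)=d(X)$, and
$\widehat X=2^{\cc}$ for $X\in{\cal D}$. So for each $w\in2^{\cc}$ the family
$${\cal U}_w=\{X\subseteq\omega:w\in\widehat X\}$$
is an ultrafilter extending $\cal D$.

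\begin{claim}
There is a set $W\subseteq2^{\cc}$ of size $\non(\N_{\cc})$ and of outer
measure one.
\end{claim}
{\sc Proof}: Let $W_0$ be a non-null set of this size. Its measurable hull
agrees almost everywhere with a set $E$ of positive measure which depends on a
countable set $S$ of coordinates. Let $G$ be the countable group of points of
$2^{\cc}$ whose support is a finite subset of $S$, and put $W=W_0+G$. The hull
of $W$ agrees almost everywhere with $E+G$, which has measure one by the
zero-one law.~$\QED$

If $X\in{\cal U}_w$ for every $w\in W$, then $W\subseteq\widehat X$, and so
$d(X)=\nu(\widehat X)=1$. Therefore
$\bigcap_{w\in W}{\cal U}_w={\cal D}$.~$\QED$

{\sc Proof of \ref{main}}: If $\kappa$ ultrafilters have a measurable
intersection, then by \ref{sier} and \ref{small} the intersection lies in a
small set. So $\kappa\geq\non(\N_{\cc})$ by \ref{lower}. The bound is attained
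by \ref{upper} and \ref{D}.~$\QED$

The theorem decides Fremlin's question in every model, and the result of [BS]
follows from it.

\begin{corollary}
\begin{enumerate}
\item The intersection of fewer than $\non(\N)$ ultrafilters is nonmeasurable.
In particular, under Martin's Axiom this holds for fewer than $\cc$
ultrafilters.
\item If $\cc\leq\aleph_2$, then the least number of ultrafilters with a
measurable intersection is $\non(\N)$. It is therefore $\aleph_1<\cc$ in the
random, Sacks, Laver and Miller models with $\cc=\aleph_2$.~$\QED$
\end{enumerate}
\end{corollary}

The hypothesis $\cc\leq\aleph_2$ cannot be dropped.

\begin{theorem}
Assume GCH. Add $\aleph_3$ Cohen reals, and then add $\aleph_1$ random reals
by the measure algebra of $2^{\omega_1}$. In the resulting model
$\non(\N)=\aleph_1$, but every intersection of $\aleph_1$ ultrafilters is
nonmeasurable.
\end{theorem}
{\sc Proof}: In this model $\cc=\aleph_3$, and the random reals form a
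non-null set. By \ref{main} it is enough to show that every set
$\{x_\xi:\xi<\omega_1\}\subseteq2^{\omega_3}$ is $\nu$-null.

In the Cohen extension choose clopen sets
$c(\xi,\alpha,n)\subseteq2^{\omega_1}$ which differ from the Boolean value of
``$x_\xi(\alpha)=1$'' by a set of measure less than $4^{-n}$. These clopen
sets are coded in the ground model. For a fixed $\alpha<\omega_3$, nice names
for all the $c(\xi,\alpha,n)$ involve a set $S_\alpha$ of at most $\aleph_1$
Cohen coordinates. By GCH there is an infinite set $A\subseteq\omega_3$ such
that the $S_\alpha$, $\alpha\in A$, form a $\Delta$-system with root $R$, and
the corresponding systems of names are isomorphic by maps fixing $R$
pointwise. Choose disjoint sets $A_n\subseteq A$ with $|A_n|=n$.

Fix $\xi$ and a Cohen condition $p$. For all large $n$ the domain of $p$
misses $S_\alpha\setminus R$ for every $\alpha\in A_n$. For such an $n$,
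extend $p\rest R$ within one of these $S_\alpha$ to decide $c(\xi,\alpha,n)$,
and copy the extension to the others. Together with $p$, this gives a
condition forcing that the sets $c(\xi,\alpha,n)$, $\alpha\in A_n$, coincide.
By genericity they coincide for infinitely many $n$. For each such $n$ the
probability that $x_\xi$ is not constant on $A_n$ is at most $n4^{-n}$.

It follows that every $x_\xi$ belongs to
$$\{x\in2^{\omega_3}:\exists^\infty n\ x\mbox{ is constant on }A_n\},$$
and this set is $\nu$-null.~$\QED$

\section{Intersections of filters}

For arbitrary filters no cardinal invariant is involved. Let
$\{{\cal F}_t:t\in T\}$ be nonmeasurable filters. By \ref{tal}, the sets
$S\subseteq T$ for which $\bigcap_{t\in S}{\cal F}_t$ is nonmeasurable form,
together with $\emptyset$, a $\sigma$-ideal containing all singletons. We show
that every such $\sigma$-ideal with a base of size at most $\cc$ occurs.

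\begin{theorem}\label{ideal}
Let $\cal J$ be a $\sigma$-ideal on a set $T$ which contains all singletons
and has a base of size at most $\cc$. Then there are filters
$\{{\cal F}_t:t\in T\}$ such that for every nonempty $S\subseteq T$:
\begin{enumerate}
\item if $S\in{\cal J}$, then $\bigcap_{t\in S}{\cal F}_t$ is nonmeasurable;
\item if $S\notin{\cal J}$, then $\bigcap_{t\in S}{\cal F}_t={\cal D}$.
\end{enumerate}
\end{theorem}

The filters will be generated by sets which are stochastically independent
for $d$, chosen in a recursion of length $\cc$. As in Kunen's constructions of
ultrafilters [Ku], a fixed independent family takes the place of Martin's
Axiom. Here it does so through the next lemma.

\begin{lemma}\label{bisect}
Let $H\subseteq2^\omega$ be a null Borel set and let $\cal A$ be a family of
fewer than $\cc$ subsets of $\omega$. Then there is $X\notin H$ such that
$d(A\cap X)=\frac12d(A)$ for all $A\in{\cal A}$.
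\end{lemma}
{\sc Proof}: Identify $K_n$ with the set of all functions from $\{0,1\}^n$ to
$\{0,1\}$. For $z\in2^\omega$ let
$$Y_z=\bigcup_n\{f\in K_n:f(z\rest n)=1\}.$$
The map $z\mapsto Y_z$ is continuous, and for each $z$ the set
$\{R:R\triangle Y_z\in H\}$ is null. By Fubini's theorem we can fix
$R\subseteq\omega$ such that
$$Z=\{z\in2^\omega:R\triangle Y_z\notin H\}$$
has measure one. In particular $|Z|=\cc$.

For bounded real functions $u,v$ on $\omega$ put
$$\langle u,v\rangle=\lim_{n\to{\cal V}}\frac1{|K_n|}\sum_{i\in K_n}u(i)v(i).$$
This is a positive semidefinite symmetric bilinear form. Let $e_z$ be equal to
$1$ on $R\triangle Y_z$ and to $-1$ elsewhere. If $z\rest n\neq z'\rest n$,
then $Y_z$ and $Y_{z'}$ agree on exactly half of $K_n$. Hence the functions
$e_z$ are orthonormal. By Bessel's inequality, for each $A\subseteq\omega$ the
number
$$\langle1_A,e_z\rangle=2\,d\bigl(A\cap(R\triangle Y_z)\bigr)-d(A)$$
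is zero for all but countably many $z$. So some $z\in Z$ makes it zero for all
$A\in{\cal A}$ at once. Take $X=R\triangle Y_z$.~$\QED$

{\sc Proof of \ref{ideal}}: Fix a base $\cal B$ of $\cal J$ of size at most
$\cc$. Let $\{(H_\alpha,T_\alpha):\alpha<\cc\}$ list all pairs consisting of a
null Borel set and a member of $\cal B$. We choose sets
$X_\alpha\notin H_\alpha$ by recursion. For finite $a\subseteq\cc$ write
$X_a=\bigcap_{\alpha\in a}X_\alpha$, with $X_\emptyset=\omega$. At step
$\alpha$ apply \ref{bisect} to $H_\alpha$ and to the sets $X_a$ with
$a\subseteq\alpha$. The result is that
$$d(X_a)=2^{-|a|}\quad\mbox{for every finite }a\subseteq\cc.\eqno(\star)$$
For $t\in T$ define
$${\cal F}_t=\{X\subseteq\omega: d(X_a\setminus X)=0\mbox{ for some finite }
a\subseteq\{\alpha:t\in T_\alpha\}\}.$$
By $(\star)$ this is a proper filter, and it contains $\cal D$.

1) Suppose that $S\subseteq B\in{\cal B}$. Given a null Borel set $H$, choose
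$\alpha$ with $(H_\alpha,T_\alpha)=(H,B)$. Then $X_\alpha$ belongs to
$\bigcap_{t\in S}{\cal F}_t$ and not to $H$. So the intersection is not null,
and by \ref{sier} it is nonmeasurable.

2) Suppose that $S\notin{\cal J}$ and $X\in\bigcap_{t\in S}{\cal F}_t$. For
each $t\in S$ fix a finite set $a_t$ witnessing that $X\in{\cal F}_t$. Since
$\cal J$ is a $\sigma$-ideal, there is $k$ such that
$S'=\{t\in S:|a_t|=k\}\notin{\cal J}$. Choose $t_0,t_1,\ldots\in S'$ so that
$$t_i\notin\bigcup\{T_\alpha:\alpha\in a_{t_0}\cup\dots\cup a_{t_{i-1}}\}.$$
This is possible because the union belongs to $\cal J$. As $t_i\in T_\alpha$
for every $\alpha\in a_{t_i}$, the sets $a_{t_i}$ are pairwise disjoint. By
$(\star)$ and inclusion-exclusion, for every $n\geq 1$,
$$d(\omega\setminus X)\leq
d\Bigl(\omega\setminus\bigcup_{i<n}X_{a_{t_i}}\Bigr)=(1-2^{-k})^n.$$
Hence $X\in{\cal D}$.~$\QED$

Applying this to the ideal of countable subsets of $\cc$, we remove Martin's
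Axiom from Fremlin's theorem.

\begin{corollary}
There are $\cc$ nonmeasurable filters such that any uncountably many of them
have a null intersection. In particular, the least number of nonmeasurable
filters with a measurable intersection is $\aleph_1$.~$\QED$
\end{corollary}

\section{P-filters}

A filter is a {\em P-filter} if for any members $X_0,X_1,\dots$ it has a
member $X$ with $X\subseteq^*X_k$ for all $k$. Whether ZFC proves the existence
of a nonmeager P-filter is a long-standing problem; see [Me] for a recent
account. The standard sufficient conditions are the following.

\begin{theorem}[{[JMPS]}; see also {[BJ, Section 4.4]}]\label{jmps}
There is a nonmeager P-filter if $\mathfrak t=\mathfrak b$, or
$\mathfrak b<\mathfrak d$, or
$\mathrm{cof}([\mathfrak d]^{\omega},\subseteq)=\mathfrak d$.~$\QED$
\end{theorem}

We show that $\mathfrak t=\mathfrak b$ can be replaced by
$\mathfrak t>\aleph_1$, and by less. The example is the filter introduced by
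Raisonnier [R], and the new point is that it is a P-filter.

\medskip
{\sc Definition} For distinct 0-1 sequences $x,y$ of the same length let
$\Delta(x,y)$ be the least $n$ with $x(n)\neq y(n)$. For a set $Z$ of such
sequences let $\Delta(Z)=\{\Delta(x,y):x,y\in Z,\ x\neq y\}$. For uncountable
$Y\subseteq2^\omega$ let ${\cal R}_Y$ consist of all $X\subseteq\omega$ such
that $Y$ is covered by countably many sets $Z\subseteq2^\omega$ with
$\Delta(Z)\subseteq^*X$.

\medskip
Any two such covers have a common refinement, and $\Delta(Z)$ is infinite for
infinite $Z$. So ${\cal R}_Y$ is a filter.

\begin{lemma}\label{P}
If $\aleph_1\leq|Y|<\mathfrak b$, then ${\cal R}_Y$ is a P-filter.
\end{lemma}
{\sc Proof}: Let $X_0\supseteq X_1\supseteq\dots$ belong to ${\cal R}_Y$, and
let $\{Z^k_i:i\in\omega\}$ be a cover witnessing this for $X_k$. Taking
closures does not change $\Delta$, so we may assume that the $Z^k_i$ are
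closed. The difference of two closed subsets of $2^\omega$ is a disjoint union
of countably many closed sets. So we may also assume that, for each $k$, the
sets $Z^k_i$ are pairwise disjoint.

For $y\in Y$ let $c_y(k)$ be the $i$ with $y\in Z^k_i$. Since
$|Y|<\mathfrak b$, there is $g\in\omega^\omega$ which eventually dominates
every $c_y$. Using compactness, choose a strictly increasing $h$ such that for
each $k$:
\begin{enumerate}
\item $\Delta(x,y)<h(k)$ whenever $x\in Z^k_i$, $y\in Z^k_j$ and
$i<j\leq g(k)$;
\item $\Delta(Z^k_i)\setminus h(k)\subseteq X_k$ for all $i\leq g(k)$.
\end{enumerate}
Put
$$X=\bigcup_k\bigl(X_k\cap[h(k),h(k+1))\bigr),\qquad
Y_m=\{y\in Y:\forall k\geq m\ c_y(k)\leq g(k)\}.$$
Then $X\subseteq^*X_k$ for all $k$, and the sets $Y_m$ cover $Y$. Suppose that
$x,y\in Y_m$ and $h(k)\leq\Delta(x,y)<h(k+1)$ for some $k\geq m$. By 1) the
points $x$ and $y$ lie in the same set $Z^k_i$, and by 2) we get
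$\Delta(x,y)\in X_k$. Thus $\Delta(Y_m)\setminus h(m)\subseteq X$, and
$X\in{\cal R}_Y$.~$\QED$

A {\em predictor} consists of an infinite set $D\subseteq\omega$ and functions
$\sigma_n:\omega^n\to\omega$ for $n\in D$. It {\em predicts}
$x\in\omega^\omega$ if $x(n)=\sigma_n(x\rest n)$ for all but finitely many
$n\in D$. The evasion number $\mathfrak e$ is the least size of a subset of
$\omega^\omega$ whose members are not all predicted by one predictor. Both
$\mathfrak p$ and $\add(\N)$ are at most $\mathfrak e$ [Bl, Section 10].

A filter is {\em rapid} if for each increasing $f\in\omega^\omega$ it has a
member $X$ with $|X\cap f(k)|\leq k$ for all $k$. By a theorem of Mokobodzki,
rapid filters are nonmeasurable (see [Ba, Section 2]).

\begin{theorem}
\begin{enumerate}
\item If $\mathfrak e>\aleph_1$, in particular if $\mathfrak p>\aleph_1$, then
there is a nonmeager P-filter.
\item If $\add(\N)>\aleph_1$, then there is a rapid, hence nonmeasurable,
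P-filter.
\end{enumerate}
\end{theorem}
{\sc Proof}: Fix $Y\subseteq2^\omega$ of size $\aleph_1$.

1) If $\mathfrak b=\aleph_1$, then $\mathfrak t=\mathfrak b$ and \ref{jmps}
applies. Otherwise ${\cal R}_Y$ is a P-filter by \ref{P}. Let
$I_0<I_1<\dots$ be any partition of $\omega$ into finite intervals. Code each
$y\in Y$ by the sequence $\langle y\rest I_n:n\in\omega\rangle$, and take a
predictor with domain $D$ which predicts all these sequences. Let $Y_m$ be the
set of $y\in Y$ for which the prediction is correct at every
$n\in D\setminus m$. For such $n$, two members of $Y_m$ which agree below
$\min I_n$ also agree on $I_n$. So $\Delta(Y_m)\cap I_n=\emptyset$, and
therefore
$$\omega\setminus\bigcup_{n\in D}I_n\in{\cal R}_Y.$$
By \ref{tal} the filter ${\cal R}_Y$ is nonmeager.

2) Since $\add(\N)\leq\mathfrak b$, the filter ${\cal R}_Y$ is a P-filter. Its
rapidity follows by Raisonnier's argument. Given an increasing $f$, put
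$g(n)=f((n+1)^2)$. By Bartoszy\'nski's characterization of $\add(\N)$ (see
[BJ, Section 2.3]) there are sets $S_n\subseteq2^{g(n)}$ with $|S_n|\leq n$
such that $\forall y\in Y\ \forall^\infty n\ y\rest g(n)\in S_n$. Let
$$X=\bigcup_{n\geq1}\bigl(\Delta(S_n)\cap[g(n-1),g(n))\bigr).$$
The sets $\{y\in Y:\forall n\geq m\ y\rest g(n)\in S_n\}$, $m\geq 1$, witness
that $X\in{\cal R}_Y$. As $|\Delta(S_n)|\leq n$, we have
$|X\cap g(n)|\leq n^2$. For $n^2\leq k<(n+1)^2$ this gives
$|X\cap f(k)|\leq k$.~$\QED$

Combining this with \ref{jmps}, we obtain the following restriction on any
counterexample.

\begin{corollary}
If every P-filter is meager, then
$$\mathfrak p=\add(\N)=\mathfrak e=\aleph_1<\aleph_\omega<
\mathfrak b=\mathfrak d<\cc.\quad\QED$$
\end{corollary}

\begin{thebibliography}{JMPS}
\bibitem[Ba]{Ba} T. Bartoszy\'nski, On the structure of measurable filters on
a countable set, Real Anal. Exchange 17 (1991/92); arXiv:math/9905124.
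\bibitem[BJ]{BJ} T. Bartoszy\'nski and H. Judah, {\em Set Theory: On the
Structure of the Real Line}, A K Peters, 1995.
\bibitem[BS]{BS} T. Bartoszy\'nski and S. Shelah, Intersection of
$<2^{\aleph_0}$ ultrafilters may have measure zero, Arch. Math. Logic 31
(1992); arXiv:math/9904068.
\bibitem[Bl]{Bl} A. Blass, Combinatorial cardinal characteristics of the
continuum, in {\em Handbook of Set Theory}, Springer, 2010.
\bibitem[F]{F} D. H. Fremlin, {\em Measure Theory}, Volumes 3 and 5, Torres
Fremlin.
\bibitem[JMPS]{JMPS} W. Just, A. R. D. Mathias, K. Prikry and P. Simon, On the
existence of large p-ideals, J. Symbolic Logic 55 (1990).
\bibitem[Kr]{Kr} J. Kraszewski, Properties of ideals on the generalized Cantor
spaces, J. Symbolic Logic 66 (2001).
\bibitem[Ku]{Ku} K. Kunen, Ultrafilters and independent sets, Trans. Amer.
Math. Soc. 172 (1972).
\bibitem[Me]{Me} A. Medini, Non-meager P-filters, Miller-measurability, and a
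question of Hru\v s\'ak, arXiv:2601.17780.
\bibitem[M]{M} J. Mycielski, Algebraic independence and measure, Fund. Math.
61 (1967).
\bibitem[P]{P} S. Plewik, Intersections and unions of ultrafilters without the
Baire property, Bull. Polish Acad. Sci. Math. 35 (1987).
\bibitem[R]{R} J. Raisonnier, A mathematical proof of S. Shelah's theorem on
the measure problem and related results, Israel J. Math. 48 (1984).
\bibitem[S]{S} W. Sierpi\'nski, Fonctions additives non compl\`etement
additives et fonctions non mesurables, Fund. Math. 30 (1938).
\bibitem[T]{T} M. Talagrand, Compacts de fonctions mesurables et filtres non
mesurables, Studia Math. 67 (1980).
\end{thebibliography}

\end{document}
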